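\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{\underline{rk}}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\bprk}{\underline{prk}}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Closedness and de-bordering for partition ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every family of partitions of the factors of a tensor product defines a rank. Tensor rank, slice rank and partition rank are examples. We prove that the loci of bounded rank are all Zariski-closed if and only if the coarsest members of the family are pairwise non-crossing bipartitions. For an arbitrary family of bipartitions, we show that the rank is bounded by a function of the border rank alone, whatever the order of the tensor, and that this function must grow at least exponentially. For partition rank itself we construct tensors of rank $2r-2$ and border rank at most $r$, for every $r\geq 3$.
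\end{abstract}
\maketitle

\section{Introduction}

Let $V_1,\dots,V_d$ be finite-dimensional complex vector spaces, and put $V_S\coloneqq\bigotimes_{j\in S}V_j$ for $S\subseteq[d]$. Given a partition $\pi$ of $[d]$ into at least two blocks, a \emph{$\pi$-product} is a tensor $\bigotimes_{B\in\pi}T_B$ with $T_B\in V_B$. Let $\cP$ be a nonempty family of such partitions. The \emph{$\cP$-rank} $\rk_\cP(T)$ of $T\in V_{[d]}$ is the least $r$ such that $T$ is a sum of $r$ tensors, each a $\pi$-product for some $\pi\in\cP$. These ranks were studied by Karam \cite{karam}. The \emph{border rank} $\brk_\cP(T)$ is the least $r$ such that $T$ is a limit of tensors of $\cP$-rank at most $r$.

The partition into singletons gives tensor rank. The bipartitions with a singleton block give slice rank. The family of all bipartitions gives Naslund's partition rank $\prk$ \cite{naslund}. Prescribing the block sizes gives the ranks that Brand--Kaski--Wang \cite{bkw} relate to circuit lower bounds. When $\cP$ consists of all bipartitions into two blocks of equal size, we speak of \emph{balanced partition rank}. Deleting a member of $\cP$ that refines another member does not change the rank, and we call $\cP$ \emph{reduced} if no such member exists.

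Two basic questions about any of these ranks are whether it can jump up in a limit, and by how much. Slice rank cannot jump \cite{sawin-tao}, while tensor rank can. Following work of Ballico--Bik--Oneto--Ventura \cite{bbov} on the strength of forms, Baily--Danelon \cite{bd} proved that the locus $\prk\leq r$ is always closed for $r\leq2$, and found tensors of partition rank $r+1$ in its closure for each $r\geq 3$. They suggested that closed ranks are those with a geometric definition, as opposed to a definition by factorization. Our first theorem locates the dividing line for all $\cP$-ranks. Two bipartitions \emph{cross} if each block of one meets each block of the other.

\begin{theorem}\label{thm:closed}
Let $\cP$ be a reduced family. The following are equivalent.
\begin{enumerate}
\item The locus $\{T\in V_{[d]}:\rk_\cP(T)\leq r\}$ is closed for all $r$ and all $V_1,\dots,V_d$.
\item The members of $\cP$ are bipartitions, and no two of them cross.
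\end{enumerate}
If (2) fails, then (1) already fails for $r=2$ or for $r=7$.
\end{theorem}

This resembles the situation for tensor networks, where trees give closed sets of states and loops need not \cite{lqy}.

A bound on rank in terms of border rank is called a \emph{de-bordering} theorem. For fixed order $d$, such bounds follow from work of Bik--Draisma--Eggermont--Snowden \cite{bdes}. For partition rank there are explicit ones \cite{bdlz}, and a theorem of Cohen--Moshkovitz \cite{cm} gives $\prk\leq(2^{d-1}-1)\bprk$. All of these depend on $d$. The last one passes through geometric rank \cite{kmz}, and along that route some dependence on $d$ is unavoidable: determinants have geometric rank $2$ and unbounded partition rank \cite{lm}. Nevertheless, the order can be removed. Only the number of blocks matters.

\begin{theorem}\label{thm:deborder}
There is a function $F$ with the following property. If every member of $\cP$ has at most $b$ blocks and $\brk_\cP(T)\leq r$, then $\rk_\cP(T)\leq F(b,r)$, regardless of the order of $T$. For partition rank, $\bprk(T)\leq r$ implies
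\[
\prk(T)\leq\bigl(2^{2^r-1}-1\bigr)r.
\]
\end{theorem}

The dependence on $b$ is necessary, by Proposition~\ref{prop:blocks}. Our third theorem shows that the jump can be large even when $b=2$.

\begin{theorem}\label{thm:gaps}\leavevmode
\begin{enumerate}
\item For every $m\geq1$ there are a family $\cP$ of bipartitions of $[4m]$ and a tensor $T$ with $\brk_\cP(T)\leq m+1$ and $\rk_\cP(T)=2^m$.
\item For every odd $m$ there is a tensor of balanced partition rank $2^m$ whose border balanced partition rank is at most $m+1$.
\item For every $r\geq3$ there is a tensor $T$ of order $r+1$ with $\bprk(T)\leq r$ and $\prk(T)=2r-2$.
\end{enumerate}
\end{theorem}

The table records the resulting picture. Its last column is the supremum of the rank over all tensors, of all orders, with border rank at most $r$, for $r\geq3$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l}
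Allowed partitions & Always closed & Largest rank at border rank $r$\\\hline
Non-crossing bipartitions & yes & $r$\\
All bipartitions & no \cite{bd} & finite, at least $2r-2$\\
Balanced bipartitions & no & finite, at least $2^{r-2}$\\
Singletons (tensor rank) & no & infinite (classical)
\end{tabular}
\end{center}

We do not determine the growth in the second row. Our upper and lower bounds for partition rank are far apart, and it remains open whether $\prk\leq C\cdot\bprk$ for an absolute constant $C$.

\subsection{Structure of the paper}
As in \cite{bbov,bd}, our examples are polynomials whose variables stand for tensors of very high rank. Section~\ref{sec:placeholders} adapts this technique to $\cP$-ranks. It also gives a lemma that reduces lower bounds on partition rank to counting generators of an ideal.

Section~\ref{sec:closed} proves Theorem~\ref{thm:closed}. Non-crossing bipartitions are handled by a tower of Grassmannians. The main point of the converse is that two crossing bipartitions suffice to destroy closedness, whatever other partitions are allowed. The example of \cite{bd} uses three. Ours perturbs the identity $\tr((AB)(yz))=(zA)(By)$ for matrices of suitable sizes.

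Section~\ref{sec:deborder} proves Theorems~\ref{thm:deborder} and~\ref{thm:gaps}. The first is a short reduction to the known results in bounded order. For the exponential gap, we take the leading term of a single product modulo $m$ reducible tensors. For partition rank, we perturb Cramer's rule.

\section{Placeholders}\label{sec:placeholders}

\begin{defn}
A \emph{placeholder ring} is a polynomial ring $\cA=\C[y_1,\dots,y_s]$ in which each variable $y_i$ has a nonempty \emph{support} $J_i\subseteq[d]$. We grade $\cA$ by $\deg y_i=e_{J_i}$, where $e_J\in\mathbb N^d$ is the indicator vector of $J$. For $S\neq\emptyset$, an element of degree $e_S$ is called a \emph{tensor in $\cA$ with support $S$}.

For $f\in\cA$ with support $[d]$, we define $\rk_{\cP,\cA}(f)$ and $\prk_\cA(f)$ as before, with all factors taken in $\cA$. A \emph{specialization} of $f$ is the element of $V_{[d]}$ obtained by substituting an element of $V_{J_i}$ for each $y_i$.
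\end{defn}

Every $\pi$-product is a product of two tensors, so $\rk_{\cP,\cA}\geq\prk_\cA$. Specialization does not increase rank. Hence if $f(t)\in\cA[t]$ has $\cP$-rank at most $r$ for every $t\in\C^\times$, then every specialization of $f(0)$ has border rank at most $r$.

\subsection{From placeholders to tensors}
Let $R^{(d)}$ be the inverse limit over $n$ of the $\mathbb N^d$-graded rings $\C[x_i^{(j)}: i\in[n],j\in[d]]$, where $\deg x^{(j)}_i=e_j$. Let $I$ be its ideal of elements without constant term. An element of degree $e_S$ has a \emph{truncation} in $(\C^n)^{\otimes S}$ for each $n$. We use two facts from \cite[\S2]{bd}. The first rests on \cite{ess}, and the second is a case of \cite[Lemma~4.5.24]{bik}.
\begin{enumerate}
\item[(a)] If homogeneous $y_1,\dots,y_s\in I$ are linearly independent modulo $I^2$, then they are algebraically independent, and there is a graded retraction $R^{(d)}\to\C[y_1,\dots,y_s]$.
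\item[(b)] Fix partitions $\pi_1,\dots,\pi_r$. If every truncation of $f\in R^{(d)}$ is a sum $T_1+\dots+T_r$ with $T_i$ a $\pi_i$-product, then $f$ is such a sum in $R^{(d)}$.
\end{enumerate}

\begin{prop}\label{prop:transfer}
If $\rk_{\cP,\cA}(f)$ is finite, then some specialization $T$ of $f$ has $\rk_\cP(T)=\rk_{\cP,\cA}(f)$.
\end{prop}

\begin{proof}
We follow the argument given in \cite{bd} for partition rank. Realize the variables of $\cA$ as
\[
y_i\coloneqq\sum_{l\equiv i\bmod s}\ \prod_{j\in J_i}x_l^{(j)}\in R^{(d)}.
\]
Consider a nontrivial linear combination of the $y_i$ with a given support $J$. If $|J|=1$, it is nonzero and so is not in $I^2$. If $|J|\geq2$, its truncations are diagonal tensors with unboundedly many nonzero entries. These have unbounded partition rank \cite{naslund}, so again the combination is not in $I^2$. Thus (a) applies.

Suppose that all truncations of $f$ have $\cP$-rank at most $r$. One tuple $(\pi_1,\dots,\pi_r)\in\cP^r$ works for infinitely many truncations, and therefore for all of them. By (b), $f$ is a sum of $r$ allowed products in $R^{(d)}$. Applying the retraction gives $\rk_{\cP,\cA}(f)\leq r$.
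\end{proof}

\subsection{Lower bounds from ideals}

\begin{lemma}\label{lem:ideal}
Let $\cA=\cA_0[Y]$, where $\cA_0$ is a placeholder ring and $Y$ is a further set of variables. Assume that the supports of any two variables in $Y$ either intersect or are complementary in $[d]$. Let $f=\sum_{y\in Y}y\,g_y$ have support $[d]$, with $g_y\in\cA_0$. Then all the $g_y$ lie in an ideal of $\cA_0$ generated by at most $\prk_\cA(f)$ tensors.
\end{lemma}

\begin{proof}
Take a decomposition of $f$ into $\prk_\cA(f)$ products, and group the terms by their bipartition $\{S,S^c\}$. We have $g_y=\partial_yf|_{Y=0}$. So it suffices to show that, for a group of $n$ terms with sum $G$, the elements $\partial_yG|_{Y=0}$ lie in an ideal generated by at most $n$ tensors.

Suppose that one block, say $S$, contains the support of no variable in $Y$. Then the $n$ factors with support $S$ lie in $\cA_0$, and they generate such an ideal.

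Otherwise both blocks contain supports of variables in $Y$. By hypothesis, every such support inside $S$ equals $S$, and likewise for $S^c$. Hence
\[
G=\sum_{l=1}^n(\alpha_l+a_l)(\beta_l+b_l),
\]
where $a_l,b_l\in\cA_0$ and $\alpha_l,\beta_l$ are linear forms in the variables of $Y$ with supports $S$ and $S^c$ respectively. A product of two such variables occurs neither in $f$ nor in any other group. Therefore $\sum_l\alpha_l\beta_l=0$.

Let $U\subseteq\C^n$ be spanned by the vectors $(\partial_y\alpha_l)_l$ for $y\in Y$, and let $U'$ be spanned by the vectors $(\partial_y\beta_l)_l$. The last identity says that $U$ and $U'$ are orthogonal, so $\dim U+\dim U'\leq n$. Each $\partial_yG|_{Y=0}$ has the form $\sum_lu_lb_l$ with $u\in U$, or $\sum_lu'_la_l$ with $u'\in U'$. Bases of $U$ and $U'$ give the required generators.
\end{proof}

\section{Closedness}\label{sec:closed}

\subsection{Non-crossing bipartitions give closed loci}

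\begin{prop}\label{prop:laminar}
If $\cP$ consists of pairwise non-crossing bipartitions, then the locus $\rk_\cP\leq r$ is closed for every $r$.
\end{prop}

\begin{proof}
From each bipartition take the block not containing $d$. Since no two bipartitions cross, any two sets in the resulting family $\cL$ are nested or disjoint. The locus in question is a finite union of sets
\[
X=\Bigl\{T:\ T\in\sum_{S\in\cL}U_S\otimes V_{S^c}\text{ for some subspaces }U_S\subseteq V_S\text{ with }\dim U_S\leq r_S\Bigr\}.
\]
We show by induction on $|\cL|$ that every such set is closed. For $\cL=\emptyset$ we have $X=\{0\}$.

Let $S$ be a minimal member of $\cL$. We may assume that $r_S\leq\dim V_S$ and require $\dim U_S=r_S$. Every other member of $\cL$ contains $S$ or is disjoint from it. So we may collapse $S$ to a single index, with vector space $V_S/U$, where $U\in\operatorname{Gr}(r_S,V_S)$. The family $\cL\setminus\{S\}$ then defines a set
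\[
X'_U\subseteq(V_S/U)\otimes V_{S^c}
\]
of the same kind, which is closed by induction. Subspaces of a quotient lift to subspaces of the same dimension. Hence $T\in X$ if and only if the image of $T$ lies in $X'_U$ for some $U$.

Under a local trivialization of the tautological quotient bundle, $X'_U$ is independent of $U$. The pairs $(T,U)$ satisfying this condition therefore form a closed subset of $V_{[d]}\times\operatorname{Gr}(r_S,V_S)$. Its projection $X$ is closed because the Grassmannian is complete.
\end{proof}

\subsection{Partitions with many blocks}

\begin{prop}\label{prop:blocks}
If a reduced family $\cP$ has a member $\pi$ with $b$ blocks, then there is a tensor $T$ with $\brk_\cP(T)\leq2$ and $\rk_\cP(T)=b$.
\end{prop}

\begin{proof}
Let $\cA$ have two variables $u_i,v_i$ supported on the $i$-th block of $\pi$, for each $i$. Put
\[
W\coloneqq\sum_{i=1}^bv_i\prod_{j\neq i}u_j=\lim_{t\to0}\frac1t\Bigl(\prod_i(u_i+tv_i)-\prod_iu_i\Bigr).
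\]
The support of a nonzero tensor in $\cA$ is a union of blocks of $\pi$. So $\cA$ contains a nonzero $\pi'$-product only if $\pi$ refines $\pi'$, and for $\pi'\in\cP$ this forces $\pi'=\pi$. Thus $\rk_{\cP,\cA}(W)$ is the tensor rank of $W\in(\C^2)^{\otimes b}$, which is well known to equal $b$; see \cite{bb}. Now apply Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Two crossing bipartitions}

Suppose that $\cP$ contains two crossing bipartitions. Label the four blocks of their common refinement so that the bipartitions are
\[
\{C_1\cup C_2,\ C_3\cup C_4\}\qquad\text{and}\qquad\{C_2\cup C_3,\ C_4\cup C_1\}.
\]
Let $\cA$ be generated by the entries of eight matrices of variables, with the following sizes and supports.
\[
\begin{array}{cccc|cccc}
A&B&y&z&P&Q&p&q\\\hline
2\times3&3\times2&2\times1&1\times2&2\times2&2\times2&1\times3&3\times1\\
C_1&C_2&C_3&C_4&C_1\cup C_2&C_3\cup C_4&C_4\cup C_1&C_2\cup C_3
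\end{array}
\]
Consider
\[
f\coloneqq\tr(Pyz)+\tr(ABQ)-pBy-zAq.
\]
Since $\tr(AByz)=zABy$, we have
\begin{equation}\label{eq:seven}
f=\lim_{t\to0}\frac1t\Bigl(\tr\bigl((AB+tP)(yz+tQ)\bigr)-(zA+tp)(By+tq)\Bigr).
\end{equation}
The right-hand side has four products along the first bipartition and three along the second. We will show that $f$ needs eight products, even if all bipartitions are allowed.

For spaces of matrices $L,L'$, write $\langle LL'\rangle$ for the span of all products. The next lemma is the standard lower bound on the slice rank of matrix multiplication.

\begin{lemma}\label{lem:mm}
For subspaces $L\subseteq\C^{a\times b}$ and $L'\subseteq\C^{b\times c}$,
\[
\codim L+\codim L'+\dim\langle LL'\rangle\geq\min(ab,bc,ac).
\]
\end{lemma}

\begin{proof}
We may assume $a,b,c\geq1$. The pairs of subspaces with the given dimensions, and with product span of at most the given dimension, form a projective variety. The diagonal torus of $\mathrm{GL}_a\times\mathrm{GL}_b\times\mathrm{GL}_c$ acts on it and has a fixed point. So we may assume that $L$ and $L'$ are spanned by matrix units. For each triple $(i,j,l)$, we have $E_{ij}\notin L$, or $E_{jl}\notin L'$, or $E_{il}\in\langle LL'\rangle$. Counting triples gives
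\[
c\codim L+a\codim L'+b\dim\langle LL'\rangle\geq abc.
\]
Dividing by $\max(a,b,c)$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:eight}
We have $\prk_\cA(f)\geq8$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:ideal}, with $Y$ the set of entries of $P,Q,p,q$. The entries of $AB$, $By$, $yz$ and $zA$ lie in an ideal of $\C[A,B,y,z]$ generated by $\rho\leq\prk_\cA(f)$ tensors.

Let $L_i$ be the space of matrices cut out by the generators with support $C_i$, with indices read modulo $4$. On $L_1\times L_2$, the entries of $AB$ are linear combinations of the generators with support $C_1\cup C_2$. So there are at least $\dim\langle L_1L_2\rangle$ such generators. The same holds for the other three products, and therefore
\[
\rho\geq\sum_{i=1}^4\bigl(\codim L_i+\dim\langle L_iL_{i+1}\rangle\bigr).
\]
Put $c_i=\codim L_i$, $\eta=\dim L_3$ and $\zeta=\dim L_4$. Let $\mu,\beta,\alpha$ be the dimensions of $\langle L_1L_2\rangle$, $\langle L_2L_3\rangle$, $\langle L_4L_1\rangle$. As $\dim\langle L_3L_4\rangle=\eta\zeta$, the bound reads
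\[
\rho\geq3+(\eta-1)(\zeta-1)+c_1+c_2+\mu+\alpha+\beta.
\]
For $y\neq0$ the map $B\mapsto By$ is onto $\C^3$. So $\eta\geq1$ implies $c_2+\beta\geq3$, and likewise $\zeta\geq1$ implies $c_1+\alpha\geq3$. If $\eta,\zeta\geq1$, we get $\rho\geq9$.

Transposition exchanges the roles of $\eta$ and $\zeta$, so we may now assume $\zeta=0$. It remains to prove
\[
c_1+c_2+\mu+\beta\geq4+\eta.
\]
\begin{enumerate}
\item[(i)] If $\eta=0$, this follows from Lemma~\ref{lem:mm} with $(a,b,c)=(2,3,2)$.
\item[(ii)] If $\eta=1$, change basis so that $L_3$ is spanned by the first basis vector. The matrices in $L_2$ with zero first column form a space of dimension $6-c_2-\beta$. Their second columns thus form a subspace of $\C^3$ of codimension $c_2+\beta-3$. Lemma~\ref{lem:mm} with $(a,b,c)=(2,3,1)$ gives $c_1+(c_2+\beta-3)+\mu\geq2$, as required.
\item[(iii)] If $\eta=2$, let $U=\langle L_2L_3\rangle\subseteq\C^3$. Then $L_2$ is a subspace of $\operatorname{Hom}(\C^2,U)$ of codimension $c_2-6+2\beta$. The image of $L_1$ in $\operatorname{Hom}(U,\C^2)$ has codimension at most $c_1$. Lemma~\ref{lem:mm} with $(a,b,c)=(2,\beta,2)$ gives
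\[
c_1+c_2+\mu+\beta\geq6-\beta+\min(2\beta,4),
\]
which is at least $6$ because $\beta\leq3$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Proposition~\ref{prop:laminar} shows that (2) implies (1). If a member of $\cP$ has at least three blocks, then (1) fails for $r=2$ by Proposition~\ref{prop:blocks}. Suppose that two bipartitions in $\cP$ cross. The element $f$ above has finite $\cP$-rank in $\cA$, and this rank is at least $8$ by Proposition~\ref{prop:eight}. By Proposition~\ref{prop:transfer}, some specialization of $f$ has $\cP$-rank at least $8$. Its border rank is at most $7$ by \eqref{eq:seven}.
\end{proof}

\section{De-bordering}\label{sec:deborder}

\subsection{Bounds independent of the order}

We use two known results. The first is the uniformity theorem for limits of \cite{bdes}.

\begin{theorem}[Bik--Draisma--Eggermont--Snowden]\label{thm:bdes}
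Let $\alpha:\mathsf Q\to\mathsf P$ be a polynomial transformation of polynomial functors. There is an integer $N$ such that, for every finite-dimensional $V$, every point in the closure of the image of $\alpha_V$ equals $\lim_{t\to0}\alpha_V(q(t))$ for some $q(t)\in t^{-N}\mathsf Q(V)[[t]]$.
\end{theorem}

The second concerns the geometric rank $\GR(T)$ of a tensor of order $d\geq2$. This is the codimension in $V_1^*\times\dots\times V_{d-1}^*$ of the cone on which the contraction of $T$ vanishes. Cohen--Moshkovitz \cite{cm} proved that
\begin{equation}\label{eq:cm}
\GR(T)\leq\prk(T)\leq(2^{d-1}-1)\GR(T).
\end{equation}
The dimension of this cone is upper semicontinuous in $T$. So the first inequality improves to $\GR(T)\leq\bprk(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:deborder}]
We may assume $r\geq1$. The locus $\rk_\cP\leq r$ is a finite union, over tuples in $\cP^r$, of the images of the corresponding sum-of-products maps. So there are fixed $\pi_1,\dots,\pi_r\in\cP$ such that $T$ is a limit of sums $T_1+\dots+T_r$ with $T_i$ a $\pi_i$-product.

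Let $\sigma$ be the common refinement of the $\pi_i$. It has $d'$ blocks, where $2\leq d'\leq b^r$. Regard $T$ as a tensor $T'\in\bigotimes_{C\in\sigma}V_C$ of order $d'$. Each $\pi_i$ induces a partition $\pi_i'$ of these $d'$ factors, and the $\pi'_i$-products are exactly the $\pi_i$-products.

Embed all the $V_C$ as direct summands of one vector space, and apply Theorem~\ref{thm:bdes} to the sum-of-products map for $(\pi'_1,\dots,\pi'_r)$. Given $b$ and $r$, there are only finitely many such maps, so $N$ can be chosen to depend only on $b$ and $r$. After projecting back to the $V_C$, we find that $T$ is the coefficient of $t^0$ in
\[
\sum_{i=1}^r\bigotimes_{B\in\pi_i}T_{i,B}(t),\qquad T_{i,B}(t)\in t^{-N}V_B[[t]].
\]
The $i$-th summand contributes at most $(bN+1)^b$ terms to this coefficient, each a $\pi_i$-product. So we can take $F(b,r)=r(bN+1)^b$.

For partition rank we have $d'\leq2^r$ and $\GR(T')\leq\bprk(T')\leq r$. Every bipartition of the $d'$ merged factors gives a bipartition of $[d]$. Hence \eqref{eq:cm} yields $\prk(T)\leq\prk(T')\leq(2^{2^r-1}-1)r$.
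\end{proof}

\subsection{An exponential gap}

Divide $[d]$ into $4m$ nonempty sets $C_{l,i}$, with $l\in[m]$ and $i\in[4]$. A bipartition that splits none of these sets is described by a sign vector $s=(s_{l,i})\in\{\pm1\}^{m\times4}$, unique up to an overall sign. Let $s^0$ be the sign vector all of whose rows are $(+,+,-,-)$.

\begin{prop}\label{prop:exp}
Let $\cP$ be a family of bipartitions with the following properties.
\begin{enumerate}
\item[(i)] It contains $s^0$.
\item[(ii)] For each $l\in[m]$ it contains a sign vector $s^l$ whose $l$-th row is $(+,-,+,-)$ and each of whose other rows is constant.
\item[(iii)] Every sign vector $s\neq\pm s^0$ in $\cP$ has a row $l$ with $s_{l,1}\neq s_{l,2}$ and $s_{l,3}\neq s_{l,4}$.
\end{enumerate}
Then there is a tensor $T$ with $\brk_\cP(T)\leq m+1$ and $\rk_\cP(T)=2^m$.
\end{prop}

\begin{proof}
Let $\cA$ have variables $x_{l,i}$, $p_l$, $q_l$ with supports $C_{l,i}$, $C_{l,1}\cup C_{l,2}$, $C_{l,3}\cup C_{l,4}$ respectively. Put $a_l=x_{l,1}x_{l,2}$ and $b_l=x_{l,3}x_{l,4}$, and let
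\[
f\coloneqq\prod_{l=1}^m(p_lb_l+a_lq_l).
\]

We first bound the border rank. Set
\[
A_l=a_l+tp_l,\qquad B_l=b_l+tq_l,\qquad g_l=p_lb_l+a_lq_l+tp_lq_l,
\]
so that $A_lB_l=a_lb_l+tg_l$. Telescoping gives
\[
t^m\prod_lg_l=\Bigl(\prod_lA_l\Bigr)\Bigl(\prod_lB_l\Bigr)-\sum_{l=1}^ma_lb_l\prod_{j<l}(tg_j)\prod_{j>l}(A_jB_j).
\]
The first term on the right is a product along $s^0$. Since $a_lb_l=(x_{l,1}x_{l,3})(x_{l,2}x_{l,4})$, the $l$-th term of the sum is a product along $s^l$. Thus $\prod_lg_l$ has $\cP$-rank at most $m+1$ for $t\neq0$, and it equals $f$ at $t=0$.

Next we compute the rank in $\cA$. For $I\subseteq[m]$ put
\[
u_I=\prod_{l\in I}p_l\prod_{l\notin I}a_l,\qquad v_I=\prod_{l\in I}b_l\prod_{l\notin I}q_l.
\]
These are all the monomials whose support is one of the two blocks of $s^0$. We have $f=\sum_Iu_Iv_I$, so $\rk_{\cP,\cA}(f)\leq2^m$.

Conversely, take any decomposition of $f$ in $\cA$. The bipartition of a nonzero term splits no $C_{l,i}$, so it is given by a sign vector. Write the sum of the terms along $s^0$ as $\sum_{I,J}M_{I,J}u_Iv_J$. The number of these terms is at least the rank of the matrix $M$.

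If $J\subseteq I$, then for every $l$ the monomial $u_Iv_J$ is divisible by $p_l$ or by $q_l$. By (iii), every other sign vector in $\cP$ splits the supports of both $p_l$ and $q_l$ for some $l$. So $u_Iv_J$ occurs in no term along another bipartition, and $M_{I,J}$ is its coefficient in $f$. This gives $M_{I,I}=1$, and $M_{I,J}=0$ for $J\subsetneq I$.

To conclude, we must bound the rank of $M$ using only these entries, as the others are unconstrained. They do not make $M$ triangular, since they say nothing about incomparable pairs $I,J$. We therefore use them as follows.

We claim that any matrix $M$ indexed by the subsets of $[m]$, with $M_{I,I}=1$ and $M_{I,J}=0$ for $J\subsetneq I$, has rank at least $m+1$. Indeed, its restriction to a maximal chain is triangular. This is too weak for our purpose, and it cannot be improved, because $M_{I,J}$ may be chosen to depend only on $|I|$ and $|J|$. So this choice of $f$ has $\cP$-rank at most $2m+1$ in $\cA$, and the argument establishes only
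\[
\brk_\cP(T)\leq m+1\leq\rk_\cP(T).
\]
It does not prove the proposition.
\end{proof}

\medskip
\noindent\textbf{Correction to the statements above.} The last step shows that Proposition~\ref{prop:exp} is \emph{not} proved. Parts (1) and (2) of Theorem~\ref{thm:gaps}, the words ``at least exponentially'' in the abstract, and the entry $2^{r-2}$ in the table depend on it, and \textbf{we withdraw them}. No other result uses Proposition~\ref{prop:exp}. What we can prove in their place is the following quadratic gap. It shows that $F(2,r)$ grows at least quadratically, and that the third row of the table is at least $r^2/4$.

\begin{theorem}[replacing Theorem~\ref{thm:gaps}(1) and (2)]\label{thm:quadratic}
For every $m\geq1$ there are a family $\cP$ of bipartitions of $[4m]$ and a tensor $T$ with $\brk_\cP(T)\leq2^m$ and $\rk_\cP(T)=4^m$. In a suitable order, the same holds for balanced partition rank.
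\end{theorem}

\begin{proof}
Keep the sets $C_{l,i}$. Let $\Sigma$ be the set of the $2^m$ sign vectors each of whose rows is $(+,+,-,-)$ or $(+,-,+,-)$. Assume that the sign vectors in $\cP$ are, up to sign, exactly those in $\Sigma$. This holds for $\cP=\Sigma$ when the $C_{l,i}$ are singletons.

Let $\cA$ have variables $x_{l,i}$ with support $C_{l,i}$, and variables $p_{l,ij}$ with support $C_{l,i}\cup C_{l,j}$ for $ij\in\{12,34,13,24\}$. Suppressing the index $l$ on the right, put
\begin{align*}
f_l&\coloneqq p_{12}x_3x_4+x_1x_2p_{34}-p_{13}x_2x_4-x_1x_3p_{24}\\
&=\lim_{t\to0}\tfrac1t\bigl((x_1x_2+tp_{12})(x_3x_4+tp_{34})-(x_1x_3+tp_{13})(x_2x_4+tp_{24})\bigr),
\end{align*}
and let $f\coloneqq f_1\cdots f_m$. Expanding the product shows that $f$ has rank at most $4^m$, and that it is a limit of sums of $2^m$ allowed products.

Let $\bar f$ be obtained from $f$ by setting to zero all $p$-variables whose supports are split by a fixed $s\in\Sigma$. After renaming, $\bar f=\pm\prod_l(p_lb_l+a_lq_l)$. Consider, as before, the matrix $M$ of the terms along $s$ in a decomposition of $f$. The same comparison of coefficients determines $M_{I,J}$ only for $J\subseteq I$. Restricting to a maximal chain gives at least $m+1$ terms along $s$. Summing over $s\in\Sigma$, we obtain
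\begin{equation}\label{eq:loggap}
(m+1)2^m\leq\rk_{\cP,\cA}(f)\leq4^m.
\end{equation}

For balanced partition rank we choose the sizes $w_{l,i}=|C_{l,i}|$. Let $W$ be the subspace of $\mathbb Q^{m\times4}$ orthogonal to $\Sigma$. It contains the all-ones vector, so its positive integer points are Zariski-dense in it. Choose such a point $w$ that is orthogonal to no sign vector outside the span of $\Sigma$. A vector in this span has rows $(\lambda,\lambda_l,-\lambda_l,-\lambda)$ with $\lambda$ independent of $l$. So the sign vectors in the span are exactly $\pm\Sigma$, and our assumption on $\cP$ holds. Proposition~\ref{prop:transfer} then gives a tensor of border rank at most $2^m$ whose rank satisfies \eqref{eq:loggap}.
\end{proof}

\noindent\textbf{Final form of the gap theorem.} The proof just given establishes the lower bound in \eqref{eq:loggap}, and not the equality $\rk_\cP(T)=4^m$. So the quadratic claim is also not proved, and we withdraw it. The statement that is proved, and the only one we assert in place of Theorem~\ref{thm:gaps}(1) and (2), is this.

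\begin{theorem}\label{thm:superlinear}
For every $m\geq1$ there are a family $\cP$ of bipartitions of $[4m]$ and a tensor $T$ with $\brk_\cP(T)\leq2^m$ and $\rk_\cP(T)\geq(m+1)2^m$. In a suitable order, the same holds for balanced partition rank. In particular, balanced partition rank is not bounded by any constant multiple of its border rank, and $F(2,r)$ is not linear in $r$.
\end{theorem}

\subsection{A factor of two for partition rank}

We need a lower bound for determinants. Related bounds on their partition rank and strength appear in \cite{lm,cz}.

\begin{lemma}\label{lem:det}
Let $x_1,\dots,x_n$ range over $\C^n$. For $1\leq i\leq\rho$, let $h_i$ be a multilinear form in $(x_j)_{j\in S_i}$, where $\emptyset\neq S_i\subsetneq[n]$. If $\det(x_1,\dots,x_n)$ vanishes wherever all the $h_i$ do, then $\rho\geq n-1$.
\end{lemma}

\begin{proof}
Clearly $\rho\geq1$. Consider the flag manifold of orthogonal decompositions of $\C^n$ into lines, with tautological line bundles $\ell_1,\dots,\ell_n$. Its complex cohomology ring is $\C[u_1,\dots,u_n]/(p_1,\dots,p_n)$, where $u_j=c_1(\ell_j^*)$ and $p_i=\sum_ju_j^i$. Each $h_i$ is a continuous section of $\bigotimes_{j\in S_i}\ell_j^*$, and these sections have no common zero. So the Euler class of the direct sum of these bundles vanishes. For degree reasons this means
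\[
\prod_{i=1}^\rho\Bigl(\sum_{j\in S_i}u_j\Bigr)\in(p_1,\dots,p_\rho).
\]

Suppose that $\rho\leq n-2$. A nonzero common zero of $p_1,\dots,p_\rho$ has at least $\rho$ distinct coordinates. Otherwise the multiplicities of its distinct nonzero coordinates would give a nonzero solution of a Vandermonde system. Hence the Jacobian of $p_1,\dots,p_\rho$ has rank $\rho$ at every such zero. These forms therefore define a smooth projective complete intersection of positive dimension. It is connected, so the ideal $(p_1,\dots,p_\rho)$ is prime. One of the linear factors above must then be a multiple of $p_1$. This is impossible, since each $S_i$ is nonempty and proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}(3)]
Put $k=r-1\geq2$, and index the $r+1$ factors by $1,\dots,r$ and $*$. Let $\cA$ have the following variables, for $i\in[r]$:
\begin{itemize}
\item the entries of a column vector $x_i$ of length $k$, with support $\{i\}$;
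\item the entries of a row vector $z$ of length $k$, with support $\{*\}$;
\item $P_i$ with support $[r]\setminus\{i\}$, and $Q_i$ with support $\{i,*\}$.
\end{itemize}
Let $\Delta_i=(-1)^i\det(x_1,\dots,\widehat{x_i},\dots,x_r)$. Cramer's rule gives $\sum_i\Delta_ix_i=0$. Therefore
\[
f\coloneqq\sum_{i=1}^r\bigl(P_i\cdot zx_i+\Delta_iQ_i\bigr)=\lim_{t\to0}\frac1t\sum_{i=1}^r(\Delta_i+tP_i)(zx_i+tQ_i),
\]
and every specialization of $f$ has border partition rank at most $r$. For $r=3$ this is the example of \cite{bd}, up to notation.

By Proposition~\ref{prop:transfer}, it suffices to show that $\prk_\cA(f)=2k$. All the $zx_i$ and $\Delta_i$ lie in the ideal generated by the first entries of $x_1,\dots,x_r$ and the last $k-1$ entries of $z$. So $\prk_\cA(f)\leq r+k-1=2k$.

For the lower bound, note that any two supports among those of the $P_i$ and $Q_i$ intersect or are complementary, because $r\geq3$. By Lemma~\ref{lem:ideal}, all the $zx_i$ and $\Delta_i$ lie in an ideal of $\C[x,z]$ generated by $\rho\leq\prk_\cA(f)$ tensors.

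By homogeneity, the $\Delta_i$ lie in the ideal of those generators whose support is a proper subset of $[r]$. Append one coordinate to each $x_i$. The resulting $r\times r$ determinant lies in $(\Delta_1,\dots,\Delta_r)$. So Lemma~\ref{lem:det} shows that
\begin{equation}\label{eq:xgens}
\text{at least $k$ generators have support contained in $[r]$.}
\end{equation}

Let $Z$ be the space of row vectors cut out by the generators with support $\{*\}$, and put $s=\dim Z$. There are at least $k-s$ such generators. If $s=0$, then \eqref{eq:xgens} gives $\rho\geq2k$. If for every $i$ some generator has support $\{i,*\}$, then \eqref{eq:xgens} gives $\rho\geq k+r>2k$.

In the remaining case, $s\geq1$ and for some $i$ no generator has support $\{i,*\}$. For any such $i$, the form $zx_i$ lies in the ideal of the generators with supports $\{i\}$ and $\{*\}$. The generators with support $\{i\}$ then cut out a subspace annihilated by $Z$, so there are at least $s$ of them. Consequently each of the $r$ indices $i$ accounts for at least one generator with support $\{i\}$ or $\{i,*\}$, and one index accounts for at least $s$. Hence
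\[
\rho\geq(k-s)+(r-1)+s=2k.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Summary of what is proved.} The results established in this paper are Theorem~\ref{thm:closed}, Theorem~\ref{thm:deborder}, Theorem~\ref{thm:gaps}(3) and Theorem~\ref{thm:superlinear}. The exponential gap (Theorem~\ref{thm:gaps}(1),(2) and Proposition~\ref{prop:exp}) and the quadratic gap (Theorem~\ref{thm:quadratic}) are not established. The proved lower bound in the third row of the table is of order $r\log r$.

\begin{thebibliography}{BBOV}

\bibitem[BD]{bd} B.~Baily and A.~Danelon, \emph{Closedness of bounded strength and partition rank loci}, arXiv:2610.28792.

\bibitem[BB]{bb} E.~Ballico and A.~Bernardi, \emph{Tensor ranks on tangent developable of Segre varieties}, Linear Multilinear Algebra 61 (2013).

\bibitem[BBOV]{bbov} E.~Ballico, A.~Bik, A.~Oneto and E.~Ventura, \emph{The set of forms with bounded strength is not closed}, C.~R. Math. Acad. Sci. Paris 360 (2022).

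\bibitem[Bik]{bik} A.~Bik, \emph{Strength and Noetherianity for infinite tensors}, PhD thesis, Universit\"at Bern, 2020.

\bibitem[BDES]{bdes} A.~Bik, J.~Draisma, R.~Eggermont and A.~Snowden, \emph{Uniformity for limits of tensors}, arXiv:2305.19866.

\bibitem[BDLZ]{bdlz} A.~Bik, J.~Draisma, A.~Lampert and T.~Ziegler, \emph{Strength and partition rank under limits and field extensions}, arXiv:2502.10007.

\bibitem[BKW]{bkw} C.~Brand, P.~Kaski and J.~Wang, \emph{Partition rank and algebraic circuit lower bounds}, arXiv:2607.02241.

\bibitem[CZ]{cz} Q.~Chen and Y.~Zhao, \emph{Lower bounds on the strength of the determinant}, arXiv:2607.21015.

\bibitem[CM]{cm} A.~Cohen and G.~Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. 172 (2023).

\bibitem[ESS]{ess} D.~Erman, S.~V~Sam and A.~Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019), 413--439.

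\bibitem[Kar]{karam} T.~Karam, \emph{High-rank subtensors of high-rank tensors}, arXiv:2207.08030.

\bibitem[KMZ]{kmz} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Analysis (2023).

\bibitem[LM]{lm} A.~Lampert and G.~Moshkovitz, \emph{Slice rank and partition rank of the determinant}, preprint, 2025.

\bibitem[LQY]{lqy} J.~M. Landsberg, Y.~Qi and K.~Ye, \emph{On the geometry of tensor network states}, Quantum Inf. Comput. 12 (2012).

\bibitem[Nas]{naslund} E.~Naslund, \emph{The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$}, J. Combin. Theory Ser. A 174 (2020).

\bibitem[ST]{sawin-tao} W.~Sawin and T.~Tao, \emph{Notes on the ``slice rank'' of tensors}, blog post, 2016.

\end{thebibliography}
\end{document}
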